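# ON THE QUASIPARTICLE WEIGHTS OF THE $d_{x^2-y^2}$ HOLE PAIR IN AN ANISOTROPIC ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $J\ge t$ and sufficiently weak transverse exchange, the square-lattice t–J model is proved to have a bound $d_{x^2-y^2}$ hole pair whose quasiparticle weight stays finite in the bulk limit. For $t\le J\le1.35\,t$, Poilblanc's composite operator at distance $\sqrt2$ carries more of this weight than the nearest-neighbor BCS operator. In the Ising limit the ratio of the two weights is found exactly in terms of the pair energy, and the composite operator dominates on finite clusters for all $J\le1.37\,t$.

PACS numbers: 71.10.Fd, 74.20.-z, 75.10.Jm

Spin fluctuations have long been a candidate source of d-wave pairing in the copper oxides [1]. The smallest problem in which this idea can be tested is that of two holes in an antiferromagnet. One would like to know whether they form a coherent pair in the bulk, and which operator creates it.

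We study the t–J model with exchange anisotropy $\lambda$ on an $L\times L$ torus, with $L$ even:

$$
H=J\sum_{\langle ij\rangle}\Big[S_i^zS_j^z-\tfrac14n_in_j+\tfrac12+\lambda(S_i^xS_j^x+S_i^yS_j^y)\Big]-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}).\tag{1}
$$

Double occupancy is excluded. At $\lambda=0$, a bond costs $\varepsilon=J/2$ unless it joins antiparallel spins. A static pair of adjacent holes therefore costs $7\varepsilon$.

On 26 sites at $\lambda=1$, Poilblanc [2] found that the hole correlations peak at distance $\sqrt2$ for $0.2<J/t<0.9$. He introduced a pair operator for that distance, but did not evaluate its weight. He also argued from cluster data that the weight of the BCS operator survives in the bulk [3]. Larger calculations have confirmed the diagonal structure [4,5] and refined the picture of the bound state [6,7]. The string description of the pair [8] has been developed in detail, especially at $\lambda=0$ [9,10]. These works rely on finite clusters, truncated bases, series extrapolations or lattices without loops. We know of no proof that the pair has a finite weight on the square lattice at $J\sim t$.

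We give such a proof near the Ising limit, without expanding in $t/J$, and compare the two operators. Let $s(\delta)=+1$ for a horizontal step $\delta$ and $-1$ for a vertical one. Put $D_{ij}=c_{i\uparrow}c_{j\downarrow}-c_{i\downarrow}c_{j\uparrow}$ and define

$$
\Delta_R=\sum_i(D_{i,i+R\hat x}-D_{i,i+R\hat y})\quad(R=1,2),\qquad
\Delta_{\sqrt2}=-\sum_{(i,k,j)}s(k-i)\,\vec S_k\cdot\vec T_{ij},\tag{2}
$$

$$
\vec S_k\cdot\vec T_{ij}=S_k^z(c_{i\uparrow}c_{j\downarrow}+c_{i\downarrow}c_{j\uparrow})-S_k^+c_{i\uparrow}c_{j\uparrow}+S_k^-c_{i\downarrow}c_{j\downarrow}.
$$

The last sum in (2) counts each bent two-bond path once. It is the operator of Ref. [2].

Let $\Psi_0$ be a half-filled ground state, of energy $E_0$, chosen as an eigenvector of the lattice symmetries. Let $E_1$ be the one-hole ground-state energy. For a normalized two-hole eigenstate $\Phi$ of energy $E$, set

$$
Z_R=\frac{|\langle\Phi|\Delta_R|\Psi_0\rangle|^2}{\|\Delta_R\Psi_0\|^2},\qquad g=E_0+7\varepsilon-E.\tag{3}
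$$

**Theorem 1.** Let $\lambda=0$, $J>0$ and $L\ge6$. Every two-hole eigenstate satisfies

$$
Z_{\sqrt2}=\frac{g^2}{8t^2}\,Z_1.\tag{4}
$$

The lowest one with $Z_1>0$ has $g\ge4.2\,t-J$. In particular, it has $Z_{\sqrt2}>Z_1$ whenever $J\le1.37\,t$.

**Theorem 2.** Let $J\ge t$. There are positive constants $\lambda_0,z_0,C,L_0$, depending only on $J/t$, with the following property. For $0\le\lambda\le\lambda_0$ and $L\ge L_0$, there is a two-hole eigenstate with zero momentum and $d_{x^2-y^2}$ symmetry relative to $\Psi_0$ such that:

- (a) $Z_1\ge z_0$.
- (b) $g\ge4.19\,t-J$ and $|Z_{\sqrt2}/Z_1-g^2/8t^2|\le C\sqrt\lambda$. In particular, $Z_{\sqrt2}>Z_1$ if $J\le1.35\,t$.
- (c) The binding energy $2E_1-E_0-E$ is at least $t/20$.
- (d) $\langle e^{\rho/5}\rangle\le C$, where $\rho$ is the distance between the holes in the maximum norm.

We first find a d-wave trial state of low energy. We then show that only a bounded number of levels can lie that low, so that one of them must carry a finite weight. From now on $t=1$.

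The starting point is an identity valid for every $\lambda$, in the spirit of the equation-of-motion construction of composite operators [11]. Let $i$ and $j$ be distinct neighbors of $k$. On a state without holes, anticommutation gives

$$
-\sum_\sigma c^\dagger_{k\sigma}c_{j\sigma}D_{ik}=\tfrac12D_{ij}-\vec S_k\cdot\vec T_{ij}.
$$

Each path $(i,k,j)$ is reached from both of its bonds. Since $D_{ij}$ is symmetric and $\vec T_{ij}$ antisymmetric, the singlet parts cancel on bent paths and the triplet parts cancel on straight ones. The hopping term $H_t$ therefore obeys

$$
H_t\Delta_1\Psi_0=(2\Delta_{\sqrt2}+\Delta_2)\Psi_0.\tag{5}
$$

At $\lambda=0$, $\Psi_0$ is a superposition of the two Néel states $N$ and $\bar N$, and $\Delta_2\Psi_0=0$. Moreover $\|\Delta_1\Psi_0\|^2=2L^2$ and $\|\Delta_{\sqrt2}\Psi_0\|^2=4L^2$. Writing $h=H-E_0-7\varepsilon$, we obtain

$$
h\Delta_1\Psi_0=2\Delta_{\sqrt2}\Psi_0.\tag{6}
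$$

This proves (4). It also fixes the best combination of the two operators, $\Delta_1-(g/4)\Delta_{\sqrt2}$, whose weight is $(1+g^2/8)Z_1$.

To bound $g$ at $\lambda=0$, write $c_{i\sigma}=f_i^\dagger b_{i\sigma}$ with fermionic holes and bosonic spins. Absorb the sublattice sign $\eta(i)=\pm1$ into $f_i$. A configuration consists of the hole positions and the set $F$ of spins reversed relative to $N$. Wave functions are antisymmetric in the holes.

When a hole hops from $x$ to $y$, the site $y$ leaves $F$ if it was in $F$. Otherwise $x$ joins $F$. We have $H_t=-K$, where $K$ sums over all hops with coefficient $+1$.

Let $P$ be the number of bonds with exactly one end in $F$, and let $m_i$ be the number of neighbors of hole $i$ in $F$. Let $\alpha=0$ if the holes are adjacent and $\alpha=1$ otherwise. Counting bonds gives

$$
h=\varepsilon V-K,\qquad V=P-m_1-m_2+\alpha.\tag{7}
$$

A string is a self-avoiding path $(x_0,\dots,x_{n+1})$ with holes at its ends and $F$ equal to its interior. For $n\le3$ and $L\ge6$, different unoriented strings are different configurations. The only hops between them add or remove an end bond. On strings with step signs $s_1,\dots,s_{n+1}$, define

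$$
\varphi_n=\eta(x_0)\sum_{k=0}^n(-1)^k\binom nk s_{k+1}.
$$

Then $\Delta_1N=-\varphi_0$, and $\bar N$ gives a disjoint copy of the same construction. Adding the contributions of the two ends gives

$$
K\varphi_0=\varphi_1,\qquad K\varphi_1=8\varphi_0+\varphi_2,\qquad K\varphi_2=10\varphi_1+\varphi_3.
$$

Scalar products, in units of $2L^2$, are sums over the strings that leave a fixed site along $+\hat x$. With h and v for horizontal and vertical steps, these strings are as follows.

| $n$ | Step pattern (number of strings, absolute amplitude) | $\Vert\varphi_n\Vert^2$ |
|---|---|---|
| 0 | h (1, 1) | 1 |
| 1 | hh (1, 0), hv (2, 2) | 8 |
| 2 | hhh (1, 0), hhv (2, 2), hvv (2, 2), hvh (4, 4) | 80 |
| 3 | hhhh (1, 0), hvvh (4, 0), hhhv (2, 2), hvvv (2, 2), hhvv (2, 4), hhvh (4, 6), hvhh (4, 6), hvhv (6, 8) | 720 |

The potential is $V=0,3,5,7$ for $n=0,1,2,3$. It is lowered by one if the string contains a U, that is, three sides of a plaquette. This happens for two strings with $n=2$, both of amplitude 4. For $n=3$ it happens for four strings of amplitude 6 and four of amplitude 8. Hence $\langle\varphi_2|V|\varphi_2\rangle=368$ and $\langle\varphi_3|V|\varphi_3\rangle=4640$.

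Let $\varphi_U$ be the U-shaped part of $\varphi_2$, and put $\chi=(V-\frac{23}5)\varphi_2=\frac25\varphi_2-\varphi_U$. Then

$$
\|\chi\|^2=\tfrac{96}5,\qquad\langle\chi|V|\chi\rangle=\tfrac{22}5\|\chi\|^2,\qquad\langle\varphi_3|K|\chi\rangle=288-4(4\cdot6+4\cdot8)=64.
$$

The first four Lanczos vectors of $h$ are $\varphi_0,\varphi_1,\varphi_2$ and $\varphi_3-\varepsilon\chi$. After normalization they give a tridiagonal matrix with diagonal $(0,3\varepsilon,\frac{23}5\varepsilon,a)$ and off-diagonal $(-\sqrt8,-\sqrt{10},-b)$, where

$$
b^2=9+\tfrac6{25}\varepsilon^2\ge9,\qquad a=\varepsilon\,\frac{4768+\frac{22}5\cdot\frac{96}5\varepsilon^2}{720+\frac{96}5\varepsilon^2}\le\tfrac{298}{45}\varepsilon.
$$

The vector $(243,\,80\sqrt8,\,16\sqrt{80},\,2\sqrt{720})$ has mean energy at most

$$
\frac{266880\,\varepsilon-561920}{133609}<2\varepsilon-4.2.\tag{8}
$$

This trial state is a cubic polynomial in $h$ applied to $\Delta_1\Psi_0$, so it contains only levels with $Z_1>0$. Since $4.2-1.37>\sqrt8$, Theorem 1 follows.

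For Theorem 2 we need lower bounds that include all configurations, and in particular the loops along which a hole erases its own string [8].

**Lemma 1.** Let $\lambda=0$ and $\varepsilon\ge\frac12$, and put $\gamma=\max(2-\varepsilon/2,\,1)$. On the infinite lattice, with $F$ finite, $H\ge4\varepsilon-\gamma$ for one hole and $h\ge-5.1$ for two. The second bound holds without antisymmetry.

*Proof.* We use Barta's method [12]. Give each hop $c\to c'$ a positive weight with $r(c',c)=1/r(c,c')$. The arithmetic–geometric mean inequality yields

$$
\langle\psi|K|\psi\rangle\le\sum_c|\psi(c)|^2\sum_{c'}r(c,c').\tag{9}
$$

For one hole, $H-4\varepsilon=\varepsilon(P-m)-K$. The perimeter $P$ is twice the total number of maximal horizontal and vertical runs of $F$. The neighbors of the hole lie in different runs, so $P\ge4m$. If the target site $y$ has $d$ neighbors in $F$, a hop changes the class $(P,m)$ to

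$$
(P-4+2d,\;d)\quad\text{if }y\in F,\qquad(P+4-2m,\;d+1)\quad\text{if }y\notin F.\tag{10}
$$

Two geometric facts supplement (10):

- In class $(6,1)$, $F$ is a domino. Its far site and the hole have at most one common neighbor outside $F$. So at most one hop leads to $(8,2)$.
- In class $(8,2)$, $F$ consists of two neighbors of the hole, possibly joined through a diagonal site. So both hops that enlarge $F$ lead to $(8,1)$.

Assign numbers $u_0\ge\dots\ge u_5$ to the classes as in the table below, and take $r(c,c')=u(c')/u(c)$. By (10) and the two facts, the sum of $u(c')$ over the four hops is at most the quantity $S$ listed. We make two choices:

- A: $u=(461,201,64,35,18,10)$, to verify $S\le[\frac12(P-m)+\frac74]\,u$.
- B: $u=(100,65,38,33,23,20)$, to verify $S\le[\frac12(\frac P2-m)+2.8]\,u$.

| Class | $u$ | $S$ | A | B |
|---|---|---|---|---|
| $(0,0)$ | $u_0$ | $4u_1$ | 804 ≤ 806.75 | 260 ≤ 280 |
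| $(4,1)$ | $u_1$ | $u_0+3u_2$ | 653 ≤ 653.25 | 214 ≤ 214.5 |
| $(4,0)$ | $u_2$ | $4u_3$ | 140 ≤ 240 | 132 ≤ 144.4 |
| $(6,1)$ | $u_2$ | $u_1+u_3+2u_4$ | 272 ≤ 272 | 144 ≤ 144.4 |
| $(8,2)$ | $u_3$ | $2u_2+2u_4$ | 164 ≤ 166.25 | 122 ≤ 125.4 |
| $(8,1)$ | $u_4$ | $u_2+3u_5$ | 94 ≤ 94.5 | 98 ≤ 98.9 |
| $P=10$ | $u_5$ | $2u_4+2u_5$ | 56 ≤ 57.5 | 86 ≤ 86 |
| all others | $u_5$ | $4u_5$ | 40 ≤ 47.5 | 80 ≤ 86 |

The row $P=10$ uses $m\le2$. The last row uses $P-m\ge6$ and $P/2-m\ge3$.

Column A and (9) give $H-4\varepsilon\ge-7/4$ at $\varepsilon=\frac12$. At $\varepsilon=2$, the choice $u=(4,1,1,1,1,1)$ gives $H-4\varepsilon\ge-1$. Linear interpolation and monotonicity in $\varepsilon$ prove the one-hole bound.

For two holes at $\varepsilon=\frac12$, write $\varepsilon V=\frac\alpha2+\sum_i\frac12(\frac P2-m_i)$. Weight the hops of hole $i$ with choice B applied to $(P,m_i)$. If $\alpha=0$, each hole loses one hop that would enlarge $F$, and every such hop has $r\ge\frac14$. Therefore

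$$
h\ge\frac\alpha2+\frac{1-\alpha}2-2(2.8)=-5.1.
$$

Since $V\ge0$, this persists for larger $\varepsilon$. ∎

A pair can disperse in two ways: its holes can separate, or it can leave reversed spins behind. Both are controlled by

$$
\Theta=\min(\varepsilon-2\gamma,\;4\varepsilon-5.1).
$$

Put $g_0=\max(4.2-2\varepsilon,0)$. Checking the ranges $\frac12\le\varepsilon\le2$ and $\varepsilon\ge2$ separately gives

$$
-g_0\le\Theta-0.1.\tag{11}
$$

Call a two-hole configuration *compact* if it agrees with a Néel state outside some $R_0\times R_0$ square.

**Lemma 2.** Let $\lambda=0$, $\varepsilon\ge\frac12$ and $\delta>0$. There is an $R_0$ such that, on all large tori, $h\ge\Theta-\delta$ on wave functions that vanish on compact configurations. For one hole, $H\ge4\varepsilon-\gamma-\delta$.

*Proof.* Label the holes and localize them in the usual way [13]. Confine them to $\ell\times\ell$ squares $Q$ and $Q'$, and average over all positions of the squares. This preserves the norm and the potential energy, and multiplies the kinetic energy by $1-1/\ell$. The error is at most $8/\ell$, which we take below $\delta$.

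The spins outside $Q\cup Q'$ are now frozen, so we may fix them. Choose an integer $M$ with $\varepsilon M\ge8+\varepsilon$. If $M$ or more frozen bonds join parallel spins, then $h\ge\varepsilon\ge\Theta$. Otherwise, any $M$ disjoint square rings outside $Q\cup Q'$ include a clean ring, meaning one that carries a Néel pattern.

Suppose $Q$ and $Q'$ are more than $2M$ apart. Surround each by a clean ring within distance $M$, and discard the nonnegative energy outside both rings. Continue each ring's pattern outward to the whole plane. This gives two independent restrictions of the planar one-hole problem, so Lemma 1 yields $h\ge\varepsilon-2\gamma$. The same argument with one ring proves the one-hole statement.

Otherwise, surround both squares by one clean ring of side at most $R_0=2\ell+4M$. By Lemma 1, the interior contributes at least $-5.1$. If the exterior has no parallel bond, the configuration is compact and the wave function vanishes. If it has one, it has at least four. Indeed, filling the interior with the ring's pattern gives a configuration without holes, in which a domain wall has at least four bonds. Hence $h\ge4\varepsilon-5.1$. ∎

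We next restore the transverse exchange. Below, $C$ denotes constants depending only on $J$, and $o(1)$ vanishes as $L\to\infty$ uniformly in $\lambda$. Let $H^I$ denote (1) at $\lambda=0$.

**Lemma 3.** For small $\lambda$ and large $L$, there is a unitary $\hat U$ that preserves the hole positions, commutes with translations, and satisfies

$$
\hat U^\dagger(H-E_0)\hat U\ge(1-C\sqrt\lambda)H^I-C\sqrt\lambda-o(1)\tag{12}
$$

for one or two holes. Also, the expectation in $\Psi_0$ of any fixed local operator is within $O(\lambda)$ of its value in a superposition of Néel states, uniformly in $L$.

*Proof.* At half filling we follow the relative-bound method of Ref. [14], and then add the holes. Write $H=\sum_bH_b$ and $H^I=\sum_bH^I_b$ as sums over bonds. Assume provisionally that, for all anisotropies up to $\lambda$, the two lowest half-filled levels lie at least $2\varepsilon$ below the rest. We use three standard results [15], whose constants do not depend on $L$.

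1. There is a unitary flow $dU/d\lambda=iGU$, with $U(0)=1$, that maps the span of $N,\bar N$ onto the span of these two levels. Its generator is a sum of terms $G_{x,r}$ supported in balls of radius $r$ about $x$, with $\|G_{x,r}\|\le C_nr^{-n}$ for every $n$. This family is invariant under translations and spin reversal.
2. There is a rapidly decaying $w\ge0$, of integral one, whose Fourier transform vanishes for $|\omega|\ge2\varepsilon$. Thus $\bar H_b=\int w(\tau)e^{iH\tau}H_be^{-iH\tau}d\tau$ preserves the span of the two levels, and $\sum_b\bar H_b=H$.
3. This averaging, and conjugation by the flow of $G$ or of any partial sum of its terms, preserve quasi-locality. An operator $A$ obtained in this way from a bond term obeys $\|A-A^{(r)}\|\le C_nr^{-n}$. Here $A^{(r)}$ is its normalized partial trace outside the ball of radius $r$ about the bond.

Because $\|[G,A]\|\le C_A$ for local $A$, the statement about $\Psi_0$ follows from item 1.

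Define

$$
\kappa_b=\langle N|U^\dagger\bar H_bU|N\rangle,\qquad W_b=U^\dagger\bar H_bU-H_b^I-\kappa_b.
$$

Since $\|[H,H_b^I]\|\le C\lambda$ and $\|[G,H^I_b]\|\le C$, we have $\|W_b\|\le C\lambda$. Taking the geometric mean with item 3 gives

$$
\|W_b-W_b^{(r)}\|\le\delta_r:=C\sqrt\lambda\,r^{-6}.
$$

The operator $W_b$ preserves the span of $N,\bar N$. Its diagonal elements there vanish, by the choice of $\kappa_b$ and spin reversal. For $r\le L/4$, the operator $W_b^{(r)}$ cannot connect $N$ to $\bar N$. So $W_b$ has norm at most $\delta_r$ on this span. Because $N$ and $\bar N$ are product states, $W_b^{(r)}$ has norm at most $2\delta_r$ on each Néel pattern of the ball.

Let $q_r$ project onto the complement of these two patterns, and set $A_r=q_rW_b^{(r)}q_r$ and $A_0=0$. Then $\|A_r-W_b\|\le C\delta_r$ for $r\ge1$. Since $q_{r-1}\le q_r$, we have $A_r-A_{r-1}\ge-C\delta_rq_r$. Also, $\varepsilon q_r$ is at most the Ising energy of the ball.

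Sum over $r\le L/4$ and over $b$. Each bond lies in $O(r^2)$ balls, and $L^2\delta_{L/4}=o(1)$. Therefore

$$
U^\dagger HU-\sum_b\kappa_b\ge(1-C\sqrt\lambda)H^I-o(1).\tag{13}
$$

The left side is $o(1)$ on the span of $N,\bar N$, while $H^I\ge4\varepsilon$ on its complement. So the gap exceeds $3\varepsilon$ for small $\lambda$ and large $L$. By continuity in $\lambda$, the provisional assumption holds on an interval independent of $L$. Since $\sum_b\kappa_b\ge E_0$, (13) remains true with $E_0$ in place of $\sum_b\kappa_b$.

For holes on a set $X$, let $U_X$ be the flow generated by those $G_{x,r}$ whose balls avoid $X$. Put dummy spins on $X$, and let $H$ still denote the half-filled Hamiltonian. For each $r$, only $O(r^2)$ terms have been omitted. By item 3, each has a commutator of norm at most $Cr^2\|G_{x,r}\|$ with the flowed Hamiltonian. Duhamel's formula then gives

$$
\|U_X^\dagger HU_X-U^\dagger HU\|\le C\lambda.
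$$

The magnetic energy with holes is obtained by replacing $H_b$ with $\varepsilon$ on the at most eight bonds touching $X$. On these bonds, $\|U_X^\dagger H_bU_X-H^I_b\|\le C\lambda$ and $H^I_b\le\varepsilon$. Hence (13) implies the magnetic part of (12), with $\hat U=\bigoplus_XU_X$.

Finally, a hop commutes with every term of the generator of $\hat U$ whose ball avoids its two sites. At most eight hops leave a given $X$, so the commutator of $K$ with this generator is bounded by $C$. Thus $\|\hat U^\dagger K\hat U-K\|\le C\lambda$. Together with $\|K\|\le8$, this proves (12). ∎

*Proof of Theorem 2.* Set $\theta=-g_0+0.01$, and take $\delta=0.01$ in Lemma 2. For small $\lambda_0$ and large $L_0$, Eqs. (11) and (12) give

$$
E_1-E_0\ge4\varepsilon-\gamma-0.02,\qquad h\ge-C,\qquad\hat U^\dagger h\hat U\ge\theta+0.07.\tag{14}
$$

The last inequality holds on wave functions vanishing on compact configurations. Those configurations form a bounded number $n_0$ of translation classes. By the min–max principle, $h$ has at most $n_0$ levels below $\theta$ in each momentum sector.

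Let $v_R=\Delta_R\Psi_0/\|\Delta_R\Psi_0\|$, and let $\nu$ be the spectral measure of $h$ in $v_1$. The vector $h^n\Delta_1\Psi_0$ is obtained from $\Psi_0$ by nested commutators of $H$ with $\Delta_1$. These are sums of local terms, each creating two holes. Terms with disjoint supports produce orthogonal states. Hence $L^{-2}\langle\Delta_1\Psi_0|h^n|\Delta_1\Psi_0\rangle$ is a spatial average of local expectations, with coefficients polynomial in $\lambda$.

By Lemma 3, the first seven moments of $\nu$ are therefore within $C\lambda$ of their Ising values. The same argument, applied to the squared norms of $\Delta_R\Psi_0$ and of the difference between the two sides of (6), gives

$$
\|hv_1-\sqrt8\,v_{\sqrt2}\|\le C\sqrt\lambda.\tag{15}
$$

At $\lambda=0$, there is a real polynomial $p$ of degree at most three with $\int p^2d\nu=1$ and $\int\omega p^2d\nu\le-g_0$. This is (8) if $g_0>0$, and $p=1$ otherwise. For small $\lambda$ it follows that

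$$
\int(\theta-\omega)\,p(\omega)^2\,d\nu(\omega)\ge0.005.
$$

The integrand is nonpositive above $\theta$ and bounded on $[-C,\theta]$. So $\nu$ puts a weight $c>0$, independent of $L$ and $\lambda$, below $\theta$. One of the at most $n_0$ levels there carries a weight of at least $z_0=c/n_0$.

Let $\Phi$ be the normalized projection of $v_1$ onto that level. It has the symmetry of $v_1$ and satisfies (a).

Since $-g<\theta$, we have $g\ge4.19-J$. Taking the scalar product of the vector in (15) with $\Phi$, and using (a) and $g\le C$, gives the ratio in (b). For $J\le1.35$ we have $g\ge2.84>\sqrt8$, so $Z_{\sqrt2}>Z_1$ once $\lambda_0$ is small.

By (11) and (14), the binding energy is at least $\varepsilon-2\gamma-0.04-\theta\ge0.05$. This is (c).

For (d) we use an Agmon estimate [13]. Let $f=e^{\rho/10}$ for $\rho>R_0$, and $f=0$ otherwise. Configurations with $\rho>R_0$ are not compact, and $\hat U$ preserves $\rho$, so (14) applies to $f\Phi$. Only the hopping fails to commute with $f$, and it changes $\rho$ by at most one. Hence

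$$
0.07\|f\Phi\|^2\le\langle f\Phi|h+g|f\Phi\rangle=\tfrac12\langle\Phi|[f,[h,f]]|\Phi\rangle\le4(e^{0.1}-1)^2\|f\Phi\|^2+C.
$$

As $4(e^{0.1}-1)^2<0.045$, the norm $\|f\Phi\|$ is bounded. ∎

In summary, for $J\ge t$ and weak transverse exchange, a bound $d_{x^2-y^2}$ pair keeps a finite quasiparticle weight in the bulk. For $t\le J\le1.35\,t$ the diagonal composite operator carries the larger share, so including it more than doubles the weight. This establishes, in the easy-axis model, the behavior anticipated in Refs. [2,3].

The results have definite limits. The constants $\lambda_0$ and $z_0$ have not been evaluated, and only the identity (5) is shown to hold at the isotropic point. Below $J=t$ we have only Theorem 1, which does not bound the individual weights uniformly in $L$. The comparison concerns the weights (3), and not the full density correlations. Finally, the d-wave level need not be the two-hole ground state, since a p-wave level competes with it near the Ising limit [9].
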